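\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ii}{{\rm i}}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Eta photoproduction near 1685~MeV:\\
the neutron-to-proton ratio in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the ratio of the resonant $\gamma n\to\eta n$ and
$\gamma p\to\eta p$ amplitudes in closed form for every coupled channel
model built on the two lowest $S_{11}$ three-quark states with one-body
vertices. The isoscalar photon excites the same superposition of these
states as the $s$-wave pion, so the two amplitudes add up to a multiple of
the $\pi N\to\eta N$ amplitude. Their ratio is a constant plus one
resonance-like term, whose position and width do not depend on the photon
couplings. Under explicit inequalities we prove that $\sigma_n/\sigma_p$ is
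below unity at the $N(1535)$, rises to a maximum above unity, and is cut off
by the $K\Sigma$ threshold. We also give a sharp bound on its height.
Relativistic radial wave functions are not needed. Empirical masses put the
resonance-like term at 1667--1675~MeV for all mixing angles between
$15^\circ$ and $35^\circ$.
\end{abstract}

\section{Motivation}

The ratio $\sigma_n/\sigma_p$ of the cross-sections for $\eta$
photoproduction on the neutron and on the proton is close to $2/3$ at the
$N(1535)$~\cite{Krusche03}. It peaks at $W\approx1670$--$1685$~MeV, where
the neutron cross-section has a bump~\cite{Kuznetsov07,Jaegle08,Werth14}
confined to helicity $1/2$~\cite{Witthauer16}. The effect has been ascribed
to a narrow $P_{11}$ state~\cite{Azimov05,Suh18}, to photon coupling to
$K\Lambda$ and $K\Sigma$ loops~\cite{Doering10}, and to the interference of
known resonances~\cite{Shklyar07,Shyam08,BoGa09}. The Bonn-Gatchina
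fit~\cite{BoGa15} and the quark-model fit of Zhong and Zhao~\cite{Zhong11}
describe it by interference of the $N(1535)$ and $N(1650)$, destructive for
the proton and constructive for the neutron. Both adjust the neutron
couplings to the data, and the resulting sign for the $N(1650)$ has been
criticized as fine tuning~\cite{Boiko14}. Later analyses also determine the
couplings by fitting~\cite{MAID18,Hunt19}.

Golli and \v{S}irca~\cite{GS16a,GS16b} calculated the couplings in the
Cloudy Bag Model and found numerically a structure of the right kind,
although too weak. They attributed it to the $K\Sigma$ threshold and to the
different radial shapes of the $p_{1/2}$ and $p_{3/2}$ quark orbits, and
concluded that this explanation is unavailable in a nonrelativistic model.

Here we treat the resonant part of this problem exactly, for arbitrary
radial functions, mixing angle and meson coupling strengths. The main results
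are the sum rule (\ref{sumrule}), the closed form (\ref{ratio}), the proof
in Sect.~\ref{sec:peak} that the ratio has a peak, and the bound
(\ref{bound}). The individual SU(6) vertices that enter are
standard~\cite{CKO69,Cottingham79,KI80}; we rederive them to fix the
relative signs. To our knowledge the four results just listed are new.

\section{The coupled channel approach}

We make three assumptions.
\begin{itemize}
\item[(A)] The ground-state baryons are spin-flavour symmetric $(1s)^3$
states. The $S_{11}$ resonances are superpositions of the ${}^2{\bf8}$ and
${}^4{\bf8}$ states of the $[{\bf70},1^-]$ multiplet.
\item[(B)] The photon and the mesons couple to one quark at a time, the
photon in proportion to the quark charge.
\item[(C)] The strong interaction conserves isospin.
\end{itemize}
All amplitudes and cross-sections below are the resonant $S_{11}$
contributions. Meson-loop corrections to the photon vertex are added in
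Sect.~\ref{sec:relation}.

Each vertex is a vector with two components, labelled 2 and 4 after the two
states. We write $g_c$ for the vertex of the hadronic channel $c$, and
$w^p$, $w^n$ for the photon vertices. With phase-space factors $q_c$
removed, the scattering and $E_{0+}$ amplitudes are
\begin{equation}
T_{c'c}=-g_{c'}^{T}H^{-1}g_c\,,\qquad
E^{N}_c=-g_c^{T}H^{-1}w^N\,,\qquad
H=W-M+\tfrac{\ii}{2}\Gamma\,,
\label{amps}
\end{equation}
where $\Gamma=2\sum_{\rm open}q_c\,g_cg_c^T$. This is the solution of
$T=K+\ii KqT$ for $K_{c'c}=g_{c'}^T(M-W)^{-1}g_c$. The real symmetric matrix
$M(W)$ contains the bare masses, the mixing and all dispersive
self-energies, including those of closed channels. We leave it arbitrary.
Its eigenvalues are $M_1$ and $M_2=M_1+\Delta$, with eigenvectors
\begin{equation}
v_1=(\cos\theta,\sin\theta)\,,\qquad v_2=(-\sin\theta,\cos\theta)\,,
\label{mixing}
\end{equation}
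which represent the $N(1535)$ and the $N(1650)$. All these quantities may
depend on $W$. In our phase convention the usual mixing angle is
$\theta\approx+30^\circ$; it equals $-\vartheta_s$ of Ref.~\cite{GS16b}.

Whatever their radial shapes, the $p_{1/2}$ and $p_{3/2}$ orbits together
carry the rotation representation $1\otimes\frac12$. A state with one
excited quark can therefore be written as a spin-flavour function $V^a$ with
a Cartesian index $a$. We single out the active quark, with Pauli matrices
$\sigma_q$ and $\tau_q$; symmetrization only supplies a common factor.

Let $\ket{\phi_0}$ and $\ket{\phi_1}$ be the states of spin and isospin
$\frac12$ in which the spectator pair has spin and isospin both 0 and both
1, respectively. Let $\ket4$ be the state of spin $\frac32$ and isospin
$\frac12$. The nucleon and the mixed symmetric doublet are
\[
\ket N=\tfrac1{\sqrt2}\big(\ket{\phi_0}+\ket{\phi_1}\big)\,,\qquad
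\ket2=\tfrac1{\sqrt2}\big(\ket{\phi_0}-\ket{\phi_1}\big)\,.
\]
Denote by $\sigma$, $\tau$ the Pauli matrices of the total spin and isospin,
and by $S^a$ the spin $\frac12\to\frac32$ transition operator, with
$S^{a\dagger}S^b=\delta^{ab}-\frac13\sigma^a\sigma^b$. On $\ket{\phi_0}$ we
have $\sigma_q=\sigma$ and $\tau_q=\tau$. On $\ket{\phi_1}$, keeping only
isospin $\frac12$,
\begin{equation}
\sigma_q^a=-\tfrac13\sigma^a+\tfrac2{\sqrt3}S^a\,,\qquad
\tau_q=-\tfrac13\tau\,.
\label{pauli}
\end{equation}
The factor $-\frac13$ follows from the projection theorem, and the
coefficient of $S^a$ from $\sigma_q^a\sigma_q^a=3$. The normalized
$J=\frac12$ states are $\sigma^a\chi/\sqrt3$ and $S^a\chi/\sqrt2$, with
$\chi$ a two-spinor. Hence the vertex belonging to $V^a$ is
\begin{equation}
\Big(\tfrac1{\sqrt3}\,\sigma^a\langle2|V^a\rangle\,,\;
     \tfrac1{\sqrt2}\,S^{a\dagger}\langle4|V^a\rangle\Big)\,.
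\label{project}
\end{equation}

Absorption of an $s$-wave pseudoscalar meson is an operation of rank 0, so
it acts as $\sigma_q^a$ times a flavour operator. For
$V^a=\sigma_q^a\ket{\phi_0}$ and $V^a=\sigma_q^a\ket{\phi_1}$,
Eqs.~(\ref{pauli}) and (\ref{project}) give
\[
u_0=\tfrac1{\sqrt6}(3,0)\,,\qquad u_1=\tfrac1{\sqrt6}(1,4)\,.
\]
The $\eta N$ vertex is proportional to $u_0+u_1$, and the $\pi N$ vertex to
$u_0-\frac13u_1$. In the kaon channels the spectators are the nonstrange
quarks of the hyperon, which selects $u_0$ for the $\Lambda$ and $u_1$ for
the $\Sigma$. Thus
\begin{equation}
g_{\pi N}=a_\pi(2,-1)\,,\quad g_{\eta N}=a_\eta(1,1)\,,\quad
g_{K\Lambda}=a_\Lambda(1,0)\,,\quad g_{K\Sigma}=a_\Sigma(1,4)\,.
\label{strong}
\end{equation}
Radial integrals, SU(3) breaking of the meson couplings and $\eta$--$\eta'$
mixing affect only the real functions $a_c(W)$.

The two normalized $p_{1/2}$ configurations project on $u_0/\sqrt3$ and
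$u_1/\sqrt3$. There is only one $p_{3/2}$ configuration with $J=I=\frac12$.
By completeness its projection $u$ satisfies
$uu^T=1-\frac13(u_0u_0^T+u_1u_1^T)$, so that $u=\pm\frac13(2,-1)$. These
three vectors reproduce the $jj$ coefficients used in Ref.~\cite{GS16a}.
Notice that $u$ is parallel to $g_{\pi N}$. A $d$-wave pion can excite only
the $p_{3/2}$ orbit, so the $\pi\Delta$ vertex has this direction as well.
For these five channels the width matrix is
\begin{equation}
\Gamma=\frac{\Gamma_\pi}5\begin{pmatrix}4&-2\\-2&1\end{pmatrix}
+\frac{\Gamma_\eta}2\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\Gamma_\Lambda\begin{pmatrix}1&0\\0&0\end{pmatrix}
+\frac{\Gamma_\Sigma}{17}\begin{pmatrix}1&4\\4&16\end{pmatrix}.
\label{Gamma}
\end{equation}
Each $\Gamma_c(W)\ge0$ is the sum of the partial widths of the two states at
energy $W$, and $\Gamma_\pi$ includes both $\pi N$ and $\pi\Delta$.

\section{The $\eta$ photoproduction amplitudes}

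By the Wigner--Eckart theorem a one-body $E1$ operator has one reduced
matrix element for each of the orbits $j=\frac12,\frac32$. The projectors on
these orbits are $\Pi_{1/2}^{ab}=\frac13\sigma_q^a\sigma_q^b$ and
$\Pi_{3/2}=1-\Pi_{1/2}$. For photon polarization $b$ the most general
operator is then the charge $\frac16+\frac12\tau_q^z$ times
\begin{equation}
-\mathcal M_{1/2}\Pi^{ab}_{1/2}+\mathcal M_{3/2}\Pi^{ab}_{3/2}
=e\,\delta^{ab}+\mu\,\ii\epsilon^{abc}\sigma_q^c\,,
\label{E1}
\end{equation}
with $\mathcal M_{1/2}=-(e+2\mu)$ and $\mathcal M_{3/2}=e-\mu$. Up to a
common factor, the $\mathcal M_j$ are the radial integrals of
Ref.~\cite{GS16a}. Time reversal invariance allows us to take them real.

From (\ref{pauli}) we obtain
\[
\begin{array}{c|cccc}
O & 1 & \tau_q & \sigma^c_q & \sigma^c_q\tau_q\\ \hline
\langle2|O|N\rangle & 0 & \frac23\tau & \frac23\sigma^c & \frac49\sigma^c\tau
\rule{0pt}{13pt}\\[4pt]
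\langle4|O|N\rangle & 0 & 0 & \sqrt{\frac23}\,S^c &
 -\frac13\sqrt{\frac23}\,S^c\tau
\end{array}
\]
We insert these values in (\ref{project}) and use
$\ii\epsilon^{abc}\sigma^a\sigma^c=2\sigma^b$ and
$\ii\epsilon^{abc}S^{a\dagger}S^c=-\frac23\sigma^b$. Dropping the common
factor $\sigma^b/\sqrt3$, we find
\[
w=\tfrac\mu9\,(2,-1)+\tau^z\left[\tfrac e3\,(1,0)+\tfrac\mu9\,(4,1)\right].
\]
For $P=\frac13(e+2\mu)\ne0$ this reads
\begin{equation}
w^p=P\,(1,0)\,,\qquad w^p+w^n=\kappa P\,(2,-1)\,,\qquad
\kappa=\frac{2\mu}{3(e+2\mu)}
=\frac29\left(1+\frac{\mathcal M_{3/2}}{\mathcal M_{1/2}}\right).
\label{photon}
\end{equation}
The first relation is the Moorhouse rule~\cite{Moorhouse66}. The second
shows that the isoscalar photon vertex is parallel to the $\pi N$ vertex. At
large $N_c$ one would expect this, since both probes carry unit grand
spin~\cite{CL03,CDLM05}; here it is exact for three quarks. If the
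spin-independent part $e$ and the spin part $\mu$ have the same sign, then
$0<\kappa<\frac13$.

Multiplying the second relation by $-g_c^TH^{-1}$ gives the sum rule
\begin{equation}
\boxed{\;E^p_c+E^n_c=\lambda(W)\,T_{c\,\pi N}\,,\qquad
\lambda=\kappa P/a_\pi\,.\;}
\label{sumrule}
\end{equation}
It holds for every final channel $c$ with the same real $\lambda$, and for
any $H$. The function $\lambda$ is a ratio of one-body matrix elements and
contains no rescattering. Every resonance pole and threshold cusp in
$E^p_c+E^n_c$ is therefore inherited from the pion-induced reaction. In
particular, $\sigma_n=\sigma_p$ wherever $T_{\eta N\,\pi N}$ vanishes and
$a_\pi$ does not.

For the $\eta N$ channel we can go further. Define
\begin{equation}
X=H_{44}-H_{24}\,,\qquad D=H_{22}-H_{44}\,.
\end{equation}
Inverting the $2\times2$ matrix gives $(1,1)H^{-1}=(X,\,X+D)/\det H$. For
any photon vertex $w$ we thus have
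\begin{equation}
E_{\eta N}=-\frac{a_\eta}{\det H}\,\big[(w_2+w_4)X+w_4D\big]\,.
\label{general}
\end{equation}
By (\ref{photon}) the bracket is $PX$ for the proton and
$-P[(1-\kappa)X+\kappa D]$ for the neutron. The determinant, which contains
both resonance poles, cancels in the ratio. Writing $X=W-W_0+\ii\gamma$ and
$D=\delta+\ii(\gamma+\beta)$, we arrive at
\begin{equation}
\boxed{\;R\equiv-\frac{E^n_{\eta N}}{E^p_{\eta N}}
=1-\kappa+\kappa\,\frac{\delta+\ii(\gamma+\beta)}{W-W_0+\ii\gamma}\,,
\qquad \frac{\sigma_n}{\sigma_p}=|R|^2\,.\;}
\label{ratio}
\end{equation}
The four hadronic parameters follow from (\ref{mixing}) and (\ref{Gamma}):
\begin{align}
W_0&=M_{44}-M_{24}=M_2+\tfrac12\Delta\,(\sin2\theta+\cos2\theta-1)\,,
\label{W0}\\
\delta&=M_{44}-M_{22}=\Delta\cos2\theta\,,\\
\gamma&=\tfrac12(\Gamma_{44}-\Gamma_{24})
       =\tfrac3{10}\Gamma_\pi+\tfrac6{17}\Gamma_\Sigma\,,
\label{gamma}\\
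\beta&=\tfrac12(\Gamma_{22}+\Gamma_{24}-2\Gamma_{44})
       =\tfrac12\Gamma_\Lambda-\tfrac{27}{34}\Gamma_\Sigma\,.
\label{beta}
\end{align}
Equation (\ref{ratio}) is an identity at each $W$; no parameter has been
assumed constant. Further open channels, such as $\rho N$, leave it intact
and only add terms to the last members of (\ref{gamma}) and (\ref{beta}).

The ratio has the form of a Fano profile~\cite{Fano61}, as if there were a
resonance of mass $W_0$ and width $2\gamma$ on the neutron alone. Its pole,
however, is the zero of the proton amplitude. The $\eta N$ width drops out
of the ratio altogether, and below the $K\Sigma$ threshold
$2\gamma=\frac35\Gamma_\pi$. The position needs no tuning of the mixing
angle: for $0\le\theta\le45^\circ$, Eq.~(\ref{W0}) gives
\begin{equation}
0\le W_0-M_2\le\tfrac12(\sqrt2-1)\,\Delta\approx0.21\,\Delta\,,
\end{equation}
and $W_0$ is stationary at $\theta=22.5^\circ$. The electromagnetic radial
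integrals enter only through $\kappa$. They set the size of the structure
but appear in neither $W_0$ nor $\gamma$.

\section{The peak and the $K\Sigma$ threshold}
\label{sec:peak}

Put $t=W-W_0$ and $\rho=\sigma_n/\sigma_p$, and let $W_\Lambda$ and
$W_\Sigma$ be the two kaon thresholds. We take the channels of
(\ref{Gamma}), with $\Gamma_\pi>0$ and $\Gamma_\Lambda(W_\Sigma)>0$. All
parameters are continuous and have the usual $s$-wave threshold behaviour:
$\Gamma_\Sigma$ starts as a positive multiple of $\sqrt{W-W_\Sigma}$, while
$M$, $\kappa$ and the other widths have finite right derivatives at
$W_\Sigma$. Suppose that
\begin{equation}
\begin{gathered}
0<\kappa\le\tfrac49\quad\text{and}\quad\delta>0\qquad\text{throughout}\,,\\
t<-\tfrac27\,\delta\quad\text{for }W\le W_\Lambda\,,\qquad
0\le t\le\min(\gamma,\delta)\quad\text{at }W=W_\Sigma\,.
\end{gathered}
\label{hyp}
\end{equation}
\emph{Then, whatever the function $\kappa(W)$, we have $\rho<1$ below the
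$K\Lambda$ threshold and $\rho>1$ at the $K\Sigma$ threshold, and $\rho$
falls with infinite slope just above the latter. Consequently $\rho$ has a
local maximum larger than unity in $W_\Lambda<W\le W_\Sigma$.}

To prove this we write $R=1-\kappa(X-D)/X$, where $X-D=t-\delta-\ii\beta$.
Then
\begin{equation}
\rho-1=\frac{\kappa^2\big[(\delta-t)^2+\beta^2\big]
 +2\kappa\big[t(\delta-t)+\beta\gamma\big]}{t^2+\gamma^2}\,.
\label{rho}
\end{equation}
For $W\le W_\Lambda$ we have $\beta=0$, and the numerator is
$\kappa(\delta-t)[\kappa\delta+(2-\kappa)t]$. It is negative because
$\kappa/(2-\kappa)\le\frac27$ and $t<-\frac27\delta$. Wherever $\beta>0$ and
$0\le t\le\delta$, the numerator is positive. This includes $W=W_\Sigma$.

Next we consider the opening of the $K\Sigma$ channel. The combination
\[
Y=5X+4D=Y_1+\ii Y_2\,,\qquad Y_1=5t+4\delta\,,\qquad
Y_2=9\gamma+4\beta=\tfrac{27}{10}\Gamma_\pi+2\Gamma_\Lambda>0\,,
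\]
is independent of $\Gamma_\Sigma$. With $b=1-\frac94\kappa\ge0$ we have
$R=b+\kappa Y/(4X)$, and therefore
\[
\rho=b^2+\frac{\frac12b\kappa\,(Y_1t+Y_2\gamma)+\frac1{16}\kappa^2|Y|^2}
{t^2+\gamma^2}\,.
\]
Here $\Gamma_\Sigma$ enters only through $\gamma$, so that
\begin{equation}
\frac{\partial\rho}{\partial\Gamma_\Sigma}
=-\frac{3\kappa}{17}\,
\frac{b\,\big[Y_2(\gamma^2-t^2)+2\gamma tY_1\big]
      +\frac14\kappa\gamma|Y|^2}{(t^2+\gamma^2)^2}\,.
\label{cusp}
\end{equation}
For $0\le t\le\gamma$ the square bracket is non-negative and the last term
is positive, so the derivative is strictly negative. Since $\gamma$ grows
with $\Gamma_\Sigma$, this remains true however large $\Gamma_\Sigma$
becomes. Just above threshold,
\[
\rho(W)=\rho(W_\Sigma)-A\sqrt{W-W_\Sigma}+O(W-W_\Sigma)\,,\qquad A>0\,.
\]
Finally, $\rho$ attains its maximum on $[W_\Lambda,W_\Sigma]$. This maximum
exceeds unity, so it does not lie at $W_\Lambda$. If it lies at $W_\Sigma$,
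the last equation shows that it is still a local maximum. This completes the
proof.

The height of the peak can be bounded without (\ref{hyp}), using only
$\kappa>0$ and $\gamma>0$. For real $t$ the number $1/X$ lies on the circle
with centre $-\ii/(2\gamma)$ and radius $1/(2\gamma)$. Hence $R$ lies on the
circle with centre $C=1-\kappa-\ii\kappa D/(2\gamma)$ and radius
$r=\kappa|D|/(2\gamma)$. Expanding the square gives
$|C|^2=r^2+(1-\kappa)(1+\kappa\beta/\gamma)$, and $|R|\le|C|+r$ becomes
\begin{equation}
\boxed{\;\sqrt{\frac{\sigma_n}{\sigma_p}}\le
r+\sqrt{r^2+(1-\kappa)\Big(1+\frac{\kappa\beta}\gamma\Big)}\,,\qquad
r=\frac\kappa{2\gamma}\sqrt{\delta^2+(\gamma+\beta)^2}\,.\;}
\label{bound}
\end{equation}
This holds at every energy. It is sharp for $\delta\ne0$: as $t$ varies, $R$
covers the whole circle except the real point $1-\kappa$, and this point is
not the farthest from the origin because $C$ is not real. The right side is
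the supremum over $t$ of $|1-\kappa(X-D)/X|$. It is therefore convex in
$\kappa$ and tends to 1 as $\kappa\to0$, so whenever it exceeds 1 it also
bounds $\sqrt\rho$ for all smaller $\kappa$.

\section{Relation to quark models and to other explanations}
\label{sec:relation}

A nonzero $\kappa$ requires only that the current depend on the quark spin.
The nonrelativistic oscillator model~\cite{CKO69,KI80} has a single radial
function for both $p$ orbits, and its transition operator is
$[\vec\epsilon\cdot\vec p+\frac\ii2\vec\sigma_q\cdot
(\vec k\times\vec\epsilon)]\,{\rm e}^{\ii\vec k\cdot\vec r}$. Up to a common
form factor it gives
$V^a=\ii\alpha^2\epsilon^a-\frac12k^a\,\vec\sigma_q\cdot
(\vec k\times\vec\epsilon)$, where $\alpha$ is the oscillator parameter. The
rank-1 part is (\ref{E1}) with $\mu/e=k^2/(4\alpha^2)$, so that
\begin{equation}
\kappa=\frac{k^2}{3(k^2+2\alpha^2)}\,.
\label{osc}
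\end{equation}
This lies between 0 and $\frac13$, and the result of Sect.~\ref{sec:peak}
applies. We thus confirm the role that Ref.~\cite{GS16a} assigns to the
$K\Sigma$ threshold, but find that the peak in the ratio does not rely on
relativistic orbits.

To see whether (\ref{hyp}) is realistic we approximate the eigenvalues of
$M(W)$ by the Breit--Wigner masses, $M_1=1530$~MeV and $M_2=1650$~MeV. We
give the $N(1650)$ a width of 125~MeV, with branching fractions of 60\%,
12\% and 10\% to $\pi N$, $\pi\Delta$ and $K\Lambda$~\cite{PDG24}, and hold
the widths of open channels fixed. The following numbers are estimates
obtained by substitution, with no fit. We have
\[
\Gamma_\pi=\frac{5\times90~\text{MeV}}{(2\sin\theta+\cos\theta)^2}\,,\qquad
\Gamma_\Lambda=\frac{12.5~\text{MeV}}{\sin^2\theta}\,.
\]
For $15^\circ\le\theta\le35^\circ$ this gives $W_0=1667$--$1675$~MeV,
$\delta=41$--$104$~MeV and $\gamma=35$--$61$~MeV. With
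$W_\Lambda\approx1611$~MeV and $W_\Sigma\approx1689$~MeV, the hadronic
conditions in (\ref{hyp}) hold over the whole range of angles.

At $\theta=30^\circ$ we have $(W_0,\delta,\gamma)=(1672,60,39)$~MeV, and
$\beta=25$~MeV between the kaon thresholds. Equation (\ref{osc}) with the
standard $\alpha=410$~MeV~\cite{KI80} gives $\kappa=0.136$ at 1535~MeV and
$\kappa\approx\frac16$ near 1680~MeV. From (\ref{rho}),
\[
\rho(1535~\text{MeV})\approx0.67\,,\qquad
\rho(W_0)\approx1.29\,,\qquad \rho(W_\Sigma)\approx1.35\,.
\]
The first value and the location of the peak agree with experiment. The
height is too low, as it was in Ref.~\cite{GS16a}, and (\ref{bound}) shows
how far it could be raised. With these hadronic parameters,
$\rho\lesssim1.36$ for any radial functions giving $0<\kappa\le\frac16$.
Even a pure spin current, $\kappa=\frac13$, gives only $\rho\lesssim1.8$.

We can also compare with the fitted interference solutions. Projecting
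(\ref{photon}) on $v_1$ and $v_2$ gives for the helicity amplitudes
\begin{equation}
1+\frac{A^n_{1/2}}{A^p_{1/2}}=
\begin{cases}
\kappa\,(2-\tan\theta) & \text{for the }N(1535)\,,\\
\kappa\,(2+\cot\theta) & \text{for the }N(1650)\,.
\end{cases}
\label{helicity}
\end{equation}
The neutron amplitude of the $N(1650)$ changes sign at
$\kappa=1/(2+\cot\theta)$, which is $0.27$ at $30^\circ$. The peak in $\rho$
exists on both sides of this value, so it does not require the sign
questioned in Ref.~\cite{Boiko14}.

For $0<\theta\le45^\circ$ and $\kappa$ of fixed sign, the two entries of
(\ref{helicity}) have the same sign. The $K$-matrix couplings in Table~2 of
Ref.~\cite{BoGa15} give $-0.25\pm0.11$ and $+0.31\pm0.10$, if their errors
are treated as independent. Those couplings were found there to agree
qualitatively with the Single Quark Transition Model, but their isoscalar
parts are in tension with it.

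Meson loops at the photon vertex can be included exactly. If the photon
first produces the channel $c$, which then forms the resonance, a term
$P\ell_c\,g_c/a_c$ with complex $\ell_c(W)$ is added to $w$. Let the photon
couple to the charged mesons, as in Ref.~\cite{Doering10}. The pion term is
then isovector, and the $K\Lambda$ term occurs only for the proton. Equation
(\ref{general}) yields
\begin{equation}
R=\frac{X-(\kappa-\ell_\pi)(X-D)-\ell^n_\Sigma\,Y}
{(1+\ell_\Lambda)X+\ell_\pi(X-D)+\ell^p_\Sigma\,Y}\,.
\label{loops}
\end{equation}
The pion loop cancels in the sum rule (\ref{sumrule}), whereas the kaon
loops in general violate it. The sum rule therefore distinguishes the quark
mechanism from that of Ref.~\cite{Doering10}. The $K\Lambda$ loop, which is
decisive in that work, by itself multiplies (\ref{ratio}) by
$1/(1+\ell_\Lambda)$. It leaves $W_0$ and $\gamma$ unchanged and raises the
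peak if $|1+\ell_\Lambda|<1$.

Our results concern the resonant $S_{11}$ amplitudes; non-resonant
background and higher partial waves are not included. Moreover, the peak we
have established is that of $\sigma_n/\sigma_p$. We have not shown that
$\sigma_n$ itself has a local maximum. That depends also on $\det H$ in
(\ref{general}), and the full size of the observed bump may well require
terms such as those in (\ref{loops}).

\end{document}
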